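\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref,geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Lu's conjecture for minimal $2$-spheres]{A short proof of Lu's conjecture for minimal $2$-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lu's conjecture predicts a second gap for $S+\lambda_2$ on closed minimal submanifolds of unit spheres. Ding, Ge, Li and Yang established it for minimal $2$-spheres, with the sharp bound $5/2$, by reducing it to the second case of Simon's conjecture and to Calabi's classification. We give a short proof that assumes neither result. It follows one eigenvalue down to zero along a sequence of Laplacians, and it yields all the higher gaps at the same time.
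\end{abstract}

\maketitle

\section{Introduction}

Consider a closed connected minimal submanifold $M^n$ of the unit sphere $\Sph^{n+q}$, with second fundamental form $h$, and put $S=|h|^2$. The shape operators $S_\alpha$ of an orthonormal normal frame define the fundamental matrix $A=(\ip{S_\alpha}{S_\beta})$. We write $\lambda_1\ge\cdots\ge\lambda_q$ for its eigenvalues, with $\lambda_2=0$ when $q=1$. Sharpening the first gap theorem of Simons \cite{Simons}, Lu \cite{Lu} showed that $S+\lambda_2\le n$ holds only for totally geodesic spheres, Clifford tori and the Veronese surface. He then asked for a second gap.

\begin{conj}[Lu's Conjecture \cite{Lu}]
There is $\epsilon(n,q)>0$ such that $S+\lambda_2$ is never a constant lying in $(n,n+\epsilon(n,q)]$.
\end{conj}

For hypersurfaces this is a theorem of Peng and Terng \cite{PT}. For surfaces it holds when $q=2$, by Ge, Li and Zhang \cite{GLZ}, and the flat tori of Li and Zhao \cite{LZ} show that it fails when $q\ge3$. See \cite{DLYZ} for $n\ge3$.

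For $2$-spheres the model examples are as follows. Given an integer $s\ge1$, set
\[
K(s)=\frac{2}{s(s+1)}.
\]
On the round sphere of curvature $K(s)$, a suitably scaled orthonormal basis of the spherical harmonics of degree $s$ defines an isometric minimal immersion $\Psi_s$ into $\Sph^{2s}$. A \emph{Calabi $2$-sphere} is $\Psi_s$ followed by a linear isometric embedding of $\R^{2s+1}$. Calabi \cite{Calabi67} proved that there are no other minimal $2$-spheres of constant curvature, and this led to a pinching problem for the Gaussian curvature $K$.

\begin{conj}[Simon's Conjecture \cite{Simon}]
A closed minimal surface in a unit sphere with $K(s+1)\le K\le K(s)$ has $K\equiv K(s)$ or $K\equiv K(s+1)$.
\end{conj}

The cases $s=1,2$ were settled in \cite{BKSS,KS}, and were proved again in \cite{DGL1} by Simons-type identities for $h$ and $\nabla h$. For the approach through harmonic sequences, see \cite{BJRW}. Recently Ding, Ge and Li \cite{DGL2} proved the conjecture for all $s$, using the line-bundle ladder of Lin, Wang and Xu \cite{LWX}.

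From the case $s=2$ and Calabi's classification, Ding, Ge, Li and Yang deduced the theorem below. The purpose of this article is to prove it directly.

\begin{thm}[{\cite[Theorem 1.3]{DGLY}}]\label{main1}
Let $M$ be a minimally immersed $2$-sphere in $\Sph^{2+q}$.
\begin{enumerate}
\item If $S+\lambda_2$ is constant, then so is $K$, and $M$ is a Calabi $2$-sphere.
\item If $S+\lambda_2>2$ everywhere, then $\max_M(S+\lambda_2)\ge\frac52$. Equality holds exactly when $M$ is the Calabi $2$-sphere with $K=\frac16$, which is linearly full in a totally geodesic $\Sph^6$.
\end{enumerate}
\end{thm}

In \cite{DGLY} the last clause reads $q=4$. This presupposes that the immersion is linearly full, since enlarging the ambient sphere does not change $S+\lambda_2$.

Our argument treats all gaps alike. The numbers $3-3K(s)$ form the increasing sequence $0,2,\frac52,\frac{27}{10},\dots$, and we obtain the following alternative.

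\begin{thm}\label{main2}
Let $M$ be a minimally immersed $2$-sphere in $\Sph^{2+q}$. For some integer $s\ge1$, either $M$ is a Calabi $2$-sphere with $S+\lambda_2\equiv3-3K(s)$, or
\[
\min_M(S+\lambda_2)<3-3K(s)<\max_M(S+\lambda_2).
\]
\end{thm}

This statement also follows from \cite{DGL2,DGLY}, and only the proof is new. Let $L_k$ be the Laplacian on $k$-differentials defined in Section \ref{sec2}. Minimality says that $L_0$ has the eigenvalue $1$. A positive eigenvalue of $L_{k-1}$ produces an eigenvalue of $L_k$ that is smaller by an amount between $k\min K$ and $k\max K$. When $K>0$ this descent must end at $0$, say after $s$ steps, and then
\[
(1+\cdots+s)\min K\le1\le(1+\cdots+s)\max K.
\]

The operators $L_k$ and their commutation rule are, up to conjugation and scaling, those of \cite{LWX}; compare also \cite{GK}. The idea of applying them to Simon's conjecture is due to \cite{DGL2}. Those papers compare the whole ordered spectrum with that of a round sphere. For this, \cite{DGL2} uses Dolbeault cohomology to compute kernels, the min-max principle for closed forms, and unique continuation. Our observation is that one never needs to know the position of an eigenvalue in the spectrum, so these three tools can be dropped. The only analytic input left is the existence of a basis of eigensections. In contrast with \cite{DGL1}, no normal curvature and no Simons-type identity enter. We also include a short proof of Calabi's classification, so that neither part of Theorem \ref{main1} rests on a quoted rigidity theorem for minimal surfaces.

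The proof of Theorems \ref{main1} and \ref{main2} is complete at the end of Section \ref{sec3}. As a by-product, Section \ref{sec4} derives from the same commutation rule the two integral inequalities that \cite{DGLY} uses for surfaces of arbitrary genus.

\begin{thm}[{cf.\ \cite[Theorem 1.6]{DGLY}}]\label{main3}
Every closed minimal surface $M$ in $\Sph^{2+q}$ satisfies
\begin{align*}
0&\le\int_M\left[S(3S-4)-(S-2\lambda_2)^2\right],\\
\int_M|\nabla S|^2&\le\int_M\left[S(3S-4)(3S-5)+\tfrac12(16-9S)(S-2\lambda_2)^2\right].
\end{align*}
\end{thm}

\section{Notation and Local Formulas}\label{sec2}

Let $f:M\to\Sph^{2+q}\subset\R^{3+q}$ be a minimal immersion of a closed connected oriented surface. In a complex coordinate $z$, write the induced metric as $2E|dz|^2$. Then
\[
\Delta=2E^{-1}\partial_z\partial_{\bar z},\qquad K=-E^{-1}(\log E)_{z\bar z}.
\]
A dot denotes the complex bilinear extension of the Euclidean product.

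For $k\ge0$, let $\Gamma_k$ be the space of smooth $k$-differentials $\varphi\,dz^k$ with values in $\mathbb{C}^{3+q}$. We denote such a differential by its coefficient $\varphi$, and we use the same notation for scalar-valued differentials. For $\varphi\in\Gamma_k$, put
\[
D\varphi=E^k(E^{-k}\varphi)_z\in\Gamma_{k+1},\qquad D^*\varphi=-E^{-1}\varphi_{\bar z}\in\Gamma_{k-1}\quad(k\ge1).
\]
Up to sign and metric identifications, these are the two components of the Levi-Civita derivative of $\varphi$, so they do not depend on the coordinate.

For $\psi\in\Gamma_j$ and $\varphi\in\Gamma_k$ with $j\ge k$, the expression $\ip{\psi}{\varphi}=E^{-k}\psi\cdot\bar\varphi$ is a scalar $(j-k)$-differential. We write $|\varphi|^2=\ip{\varphi}{\varphi}$ and $\|\varphi\|^2=\int_M|\varphi|^2$. The product rule gives
\begin{equation}\label{leibniz}
\begin{aligned}
D\ip{\psi}{\varphi}&=\ip{D\psi}{\varphi}-\ip{\psi}{D^*\varphi}&&(k\ge1),\\
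D^*\ip{\psi}{\varphi}&=\ip{D^*\psi}{\varphi}-\ip{\psi}{D\varphi}&&(j>k).
\end{aligned}
\end{equation}
Integrating the second rule for $j=k+1$ and using Stokes' theorem, we see that $D^*$ is the formal adjoint of $D$. Define
\[
L_k=D^*D:\Gamma_k\to\Gamma_k,\qquad f_k=D^kf\in\Gamma_k.
\]
Since $L_0=-\frac12\Delta$, the minimal surface equation $\Delta f=-2f$ becomes
\begin{equation}\label{minimal}
L_0f=f.
\end{equation}
Moreover $f_1=f_z$ satisfies $|f_1|\equiv1$.

\begin{lem}\label{comm}
On $\Gamma_k$ with $k\ge1$, we have $DD^*=L_k+kK$.
\end{lem}

\begin{proof}
With $p=(\log E)_z$ we have $D\varphi=\varphi_z-kp\varphi$, and therefore
\begin{align*}
DD^*\varphi&=-E^{-1}(\varphi_{z\bar z}-kp\varphi_{\bar z}),\\
D^*D\varphi&=-E^{-1}(\varphi_{z\bar z}-kp\varphi_{\bar z}-kp_{\bar z}\varphi).
\end{align*}
The difference is $-kE^{-1}p_{\bar z}\varphi=kK\varphi$.
\end{proof}

We use the standard spectral theorem \cite[Theorem III.5.8]{LM}: \emph{a formally self-adjoint elliptic differential operator of positive order on a Hermitian bundle over a closed manifold has a discrete set of real eigenvalues and an $L^2$-orthonormal basis of smooth eigensections.} It applies to $L_k$, whose leading part is $-E^{-1}\partial_z\partial_{\bar z}$. The eigenvalues are nonnegative, because $\int_M\ip{L_k\varphi}{\varphi}=\|D\varphi\|^2$. If $\mu'$ is an eigenvalue of $L_k$ nearest to a real number $c$, Parseval's identity gives the classical residual bound
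\begin{equation}\label{residual}
|\mu'-c|\,\|\psi\|\le\|(L_k-c)\psi\|\qquad\text{for all }\psi\in\Gamma_k.
\end{equation}

Finally, we express $\lambda_2$ through the Hopf differential $Q=f_2\cdot f_2$. This step is classical \cite{Calabi67,Chern} and is also used in \cite{DGLY}.

\begin{lem}\label{hopf}
The $4$-differential $Q$ is holomorphic, and $\lambda_2=\frac S2-|Q|$. If $M$ is a $2$-sphere, then $S+\lambda_2=3-3K$.
\end{lem}

\begin{proof}
Let $e_1,e_2$ be the unit coordinate directions, and put $a=h(e_1,e_1)=-h(e_2,e_2)$ and $b=h(e_1,e_2)$. The Gauss formula and the Gauss equation give
\begin{equation}\label{f2}
f_2=h(\partial_z,\partial_z)=E(a-ib),\qquad |f_2|^2=|a|^2+|b|^2=\tfrac S2=1-K.
\end{equation}
By \eqref{minimal} and Lemma \ref{comm},
\begin{equation}\label{df2}
D^*f_2=L_1f_1=(1-K)f_1.
\end{equation}
So $(f_2)_{\bar z}$ is tangent while $f_2$ is normal, and hence $Q_{\bar z}=0$.

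The matrix $A=2aa^T+2bb^T$ has the same nonzero eigenvalues as twice the Gram matrix of $a,b$. The eigenvalues of the latter are
\[
|a|^2+|b|^2\pm\sqrt{(|a|^2-|b|^2)^2+4(a\cdot b)^2}=\tfrac S2\pm|Q|.
\]
A $2$-sphere carries no nonzero holomorphic $4$-differential. In that case $S+\lambda_2=\frac32S=3-3K$.
\end{proof}

\section{Lu's conjecture for minimal $2$-spheres}\label{sec3}

In this section $M$ is a $2$-sphere, $\alpha=\min_MK$ and $\beta=\max_MK$. We begin with one step of the descent.

\begin{lem}\label{step}
Let $k\ge1$, and suppose that $L_{k-1}\varphi=\mu\varphi$ with $\mu>0$ and $\varphi\not\equiv0$. Then $L_k$ has an eigenvalue $\mu'$ with
\[
k\alpha\le\mu-\mu'\le k\beta.
\]
Both inequalities are strict if $K$ is not constant and $D\varphi$ has no zeros.
\end{lem}

\begin{proof}
Put $\psi=D\varphi$. Then $D^*\psi=\mu\varphi$, so $\psi\not\equiv0$ and $DD^*\psi=\mu\psi$. By Lemma \ref{comm},
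\begin{equation}\label{shift}
L_k\psi=(\mu-kK)\psi.
\end{equation}
Let $m=\frac12(\alpha+\beta)$ and $r=\frac12(\beta-\alpha)$. Applying \eqref{residual} with $c=\mu-km$, we find an eigenvalue $\mu'$ of $L_k$ such that
\[
|\mu-\mu'-km|\,\|\psi\|\le k\|(K-m)\psi\|\le kr\|\psi\|.
\]
This is the first assertion. If $K$ is not constant, then $|K-m|<r$ on a nonempty open set, because $M$ is connected. The last inequality is then strict when $\psi$ has no zeros.
\end{proof}

\begin{lem}\label{descent}
For some integer $s\ge1$, either $K\equiv K(s)$ or $\alpha<K(s)<\beta$.
\end{lem}

\begin{proof}
The Gauss--Bonnet formula gives $\beta>0$. If $\alpha\le0$, any large $s$ will do, so assume that $\alpha>0$.

By \eqref{minimal}, $\mu_0=1$ is an eigenvalue of $L_0$. As long as $\mu_{k-1}>0$, Lemma \ref{step} provides an eigenvalue $\mu_k$ of $L_k$ with
\[
k\alpha\le\mu_{k-1}-\mu_k\le k\beta.
\]
Each step lowers the eigenvalue by at least $\alpha$, and no eigenvalue is negative. Hence $\mu_s=0$ for some $s\ge1$. Summing over $k=1,\dots,s$ gives
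\[
\frac{s(s+1)}2\,\alpha\le1\le\frac{s(s+1)}2\,\beta,
\]
that is, $\alpha\le K(s)\le\beta$. In the first step we take $\varphi=f$, for which $|D\varphi|\equiv1$. So both inequalities are strict unless $K$ is constant.
\end{proof}

It remains to identify the immersion when $K$ is constant. The result is Calabi's \cite{Calabi67}, and the proof below uses his polarization argument from \cite{Calabi53}.

\begin{lem}\label{calabi}
If $K\equiv K(s)$, then $M$ is a Calabi $2$-sphere.
\end{lem}

\begin{proof}
Put $\mu_k=1-\frac{k(k+1)}{s(s+1)}$ and $c=\mu_0\cdots\mu_{s-1}>0$. By \eqref{minimal} and \eqref{shift}, we have $D^*f_{k+1}=L_kf_k=\mu_kf_k$ for $0\le k\le s$. Since $\mu_s=0$, this gives
\begin{equation}\label{top}
Df_s=0,\qquad (D^*)^sf_s=cf.
\end{equation}

We claim that $\ip{f_k}{f_{k-1}}=0$ and $|f_k|^2=\mu_0\cdots\mu_{k-1}$ for $1\le k\le s$. This is clear for $k=1$. If it holds for some $k<s$, then \eqref{leibniz} yields in turn
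\[
0=D|f_k|^2=\ip{f_{k+1}}{f_k},\qquad 0=D^*\ip{f_{k+1}}{f_k}=\mu_k|f_k|^2-|f_{k+1}|^2.
\]
The claim follows, and in particular $|f_s|^2=c$.

Since $M$ is a round sphere, it has a stereographic coordinate with $E=s(s+1)(1+|z|^2)^{-2}$. By \eqref{top}, the map $P=E^{-s}\overline{f_s}$ is holomorphic on $\mathbb{C}$. It satisfies $P\cdot\bar P=cE^{-s}=C(1+|z|^2)^{2s}$, where $C$ depends only on $s$. Comparing Taylor coefficients, we get
\[
P(z)\cdot\overline{P(w)}=C(1+z\bar w)^{2s}.
\]
Thus the function $f_s(z)\cdot\overline{f_s(w)}$ is determined by $s$. Apply $(D^*)^s$ in $z$ and its complex conjugate in $w$. By \eqref{top}, the function $f(z)\cdot f(w)$ is also determined by $s$.

The same reasoning applies to $\Psi_s$, so $f(z)\cdot f(w)=\Psi_s(z)\cdot\Psi_s(w)$ for all $z,w$. Hence $\Psi_s(z)\mapsto f(z)$ extends to a linear isometric embedding of the span of $\Psi_s$, which is $\R^{2s+1}$.
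\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main2}}]
By Lemma \ref{hopf}, $S+\lambda_2=3-3K$. The two cases of Lemma \ref{descent}, together with Lemma \ref{calabi}, are therefore the two cases of the theorem.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main1}}]
If $S+\lambda_2$ is constant, only the first case of Theorem \ref{main2} can occur. This proves (1).

Suppose that $S+\lambda_2>2$. In both cases of Theorem \ref{main2} we have $3-3K(s)\ge\min_M(S+\lambda_2)>2$, so $s\ge3$. Consequently
\[
\max_M(S+\lambda_2)\ge3-3K(s)\ge3-3K(3)=\frac52.
\]
Equality forces the first case with $s=3$, so that $M$ is the Calabi $2$-sphere with $K=\frac16$. Conversely, this surface has $S+\lambda_2\equiv\frac52$ by Lemma \ref{hopf}.
\end{proof}

\begin{rem}
A closed surface with $K>0$ is covered by a $2$-sphere. Lemma \ref{descent} therefore also gives Simon's conjecture for every $s$, which is the main theorem of \cite{DGL2}.
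\end{rem}

\section{Integral formulas for minimal surfaces}\label{sec4}

Nothing in this section is needed for Theorems \ref{main1} and \ref{main2}. Now $M$ is any closed minimal surface, which we may take to be oriented by passing to a double cover. Put $\sigma=1-K=\frac S2$. Integral formulas for eigenfunctions were used in this problem already in \cite{BKSS,KS}. We apply that idea to the derivatives $f_k$.

\begin{lem}\label{norms}
We have
\[
\|f_3\|^2=\int_M\sigma(1-3K),\qquad \|f_4\|^2+2\|D\sigma\|^2=\int_M\sigma(1-3K)(1-6K).
\]
\end{lem}

\begin{proof}
By \eqref{f2}, $\ip{f_2}{f_1}=0$ and $|f_2|^2=\sigma$. From \eqref{df2}, Lemma \ref{comm} and \eqref{leibniz} we obtain
\[
D^*f_3=D(\sigma f_1)-2Kf_2=(1-3K)f_2+(D\sigma)f_1,\qquad \ip{f_3}{f_2}=D\sigma.
\]
Applying $D^*$ to the second equation gives $|f_3|^2=\sigma(1-3K)-D^*D\sigma$. Integration proves the first formula. Since $DK=-D\sigma$, we also get $\int_MK|f_3|^2=\int_MK\sigma(1-3K)+\|D\sigma\|^2$. Lemma \ref{comm} now gives
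\[
\|f_4\|^2=\|D^*f_3\|^2-3\int_MK|f_3|^2=\int_M\sigma(1-3K)(1-6K)-2\|D\sigma\|^2.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main3}}]
Since $f_2$ is normal, $f_2\cdot f=f_2\cdot f_1=\ip{f_2}{f_1}=0$. The operator $D$ is a derivation for the dot product. Applying it twice, and using \eqref{leibniz} with $D^*f_1=f$, we find
\begin{align*}
f_3\cdot f&=0,& f_3\cdot f_1&=-Q,& \ip{f_3}{f_1}&=0,\\
f_4\cdot f&=Q,& f_4\cdot f_1&=-\tfrac32DQ,& \ip{f_4}{f_1}&=0.
\end{align*}
The vectors $f$, $E^{-1/2}f_1$, $E^{-1/2}\overline{f_1}$ form a unitary frame of the orthogonal complement of the complexified normal bundle. Writing $\perp$ for the normal part, we therefore have
\[
|f_3|^2=|f_3^\perp|^2+|Q|^2,\qquad |f_4|^2=|f_4^\perp|^2+|Q|^2+\tfrac94|DQ|^2.
\]
As $D^*Q=0$, Lemma \ref{comm} gives $\|DQ\|^2=-4\int_MK|Q|^2$. Insert these relations into Lemma \ref{norms}, and use $K=1-\frac S2$, $2|Q|=S-2\lambda_2$ and $8|D\sigma|^2=|\nabla S|^2$. The result is
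\begin{align*}
4\|f_3^\perp\|^2&=\int_M\left[S(3S-4)-(S-2\lambda_2)^2\right],\\
4\|f_4^\perp\|^2+\int_M|\nabla S|^2&=\int_M\left[S(3S-4)(3S-5)+\tfrac12(16-9S)(S-2\lambda_2)^2\right].\qedhere
\end{align*}
\end{proof}

\begin{rem}
For the second gap alone, Lemma \ref{norms} can replace the spectral theorem. If $2<S+\lambda_2\le\frac52$ on a minimal $2$-sphere, then $\frac16\le K<\frac13$. The integrand $\sigma(1-3K)(1-6K)$ is then nonpositive while its integral is nonnegative, so $K\equiv\frac16$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BKSS} K. Benko, M. Kothe, K.-D. Semmler and U. Simon, \emph{Eigenvalues of the Laplacian and curvature}, Colloq. Math. \textbf{42} (1979), 19--31.

\bibitem{BJRW} J. Bolton, G. R. Jensen, M. Rigoli and L. M. Woodward, \emph{On conformal minimal immersions of $S^2$ into $\mathbb{C}P^n$}, Math. Ann. \textbf{279} (1988), 599--620.

\bibitem{Calabi53} E. Calabi, \emph{Isometric imbedding of complex manifolds}, Ann. of Math. (2) \textbf{58} (1953), 1--23.

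\bibitem{Calabi67} E. Calabi, \emph{Minimal immersions of surfaces in Euclidean spheres}, J. Differential Geom. \textbf{1} (1967), 111--125.

\bibitem{Chern} S. S. Chern, \emph{On the minimal immersions of the two-sphere in a space of constant curvature}, in: Problems in Analysis, Princeton Univ. Press, 1970, 27--40.

\bibitem{DGL1} W. R. Ding, J. Q. Ge and F. G. Li, \emph{Pinching rigidity of minimal surfaces in spheres}, arXiv:2411.03917.

\bibitem{DGL2} W. R. Ding, J. Q. Ge and F. G. Li, \emph{A proof of the Simon conjecture and curvature rigidities}, arXiv:2609.20180.

\bibitem{DGLY} W. R. Ding, J. Q. Ge, F. G. Li and X. Z. Yang, \emph{Lu's conjecture for minimal surfaces}, arXiv:2601.07194.

\bibitem{DLYZ} W. R. Ding, F. G. Li, X. Z. Yang and Y. H. Zhang, \emph{A solution to Lu's second gap conjecture}, arXiv:2609.33552.

\bibitem{GLZ} J. Q. Ge, F. G. Li and Y. H. Zhang, \emph{Lu's conjecture for minimal surfaces in codimension two}, arXiv:2607.21336.

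\bibitem{GK} V. Guillemin and D. Kazhdan, \emph{Some inverse spectral results for negatively curved $2$-manifolds}, Topology \textbf{19} (1980), 301--312.

\bibitem{KS} M. Kozlowski and U. Simon, \emph{Minimal immersions of $2$-manifolds into spheres}, Math. Z. \textbf{186} (1984), 377--382.

\bibitem{LM} H. B. Lawson and M.-L. Michelsohn, \emph{Spin Geometry}, Princeton Univ. Press, 1989.

\bibitem{LZ} F. G. Li and Y. H. Zhao, \emph{Flat minimal tori and Lu's second-gap conjecture}, arXiv:2606.30432.

\bibitem{LWX} S. J. Lin, H. B. Wang and G. Y. Xu, \emph{Eigenvalues on spheres}, arXiv:2607.11544.

\bibitem{Lu} Z. Q. Lu, \emph{Normal scalar curvature conjecture and its applications}, J. Funct. Anal. \textbf{261} (2011), 1284--1308.

\bibitem{PT} C. K. Peng and C. L. Terng, \emph{Minimal hypersurfaces of spheres with constant scalar curvature}, in: Seminar on Minimal Submanifolds, Ann. of Math. Stud. 103, Princeton Univ. Press, 1983, 177--198.

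\bibitem{Simon} U. Simon, \emph{Eigenvalues of the Laplacian and minimal immersions into spheres}, in: Differential Geometry (L. A. Cordero, ed.), Pitman, 1985, 115--120.

\bibitem{Simons} J. Simons, \emph{Minimal varieties in Riemannian manifolds}, Ann. of Math. (2) \textbf{88} (1968), 62--105.

\end{thebibliography}

\end{document}
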